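\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Reset}{\mathsf{Reset}}
\newcommand{\rd}[1]{\left\lfloor #1\right\rfloor_G}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Adversarial Robustness on Insertion-Deletion Streams\\ via Local Search}
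\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gribelyuk, Lin, Woodruff, Yu and Zhou (STOC 2026) proved that the second moment $F_2$ of an insertion-deletion stream can be tracked to within a factor $1+\eps$ in $\poly(1/\eps,\log n)$ bits, even against an adversary who sees every output. We give a short proof of this theorem, with a local search in place of their estimator-corrector-learner framework. The algorithm sketches $O(\log n)$ reweighted suffixes of the stream. It multiplies a suffix by one of three fixed constants whenever this lowers its rounded, sketched distance to the next longer suffix. A rounded distance can fall only a few times, which gives robustness. When no distance can fall, the Pythagorean identity nearly holds, which gives accuracy. The only outside ingredient is the Johnson--Lindenstrauss lemma with bounded independence. We also recover their theorems on $L_2$ heavy hitters and on functions with an approximate triangle inequality.
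\end{abstract}

\section{Introduction}
A streaming algorithm reads a long sequence of updates once, and reports a statistic of the data while storing very little of it. The usual analysis fixes the input before the algorithm tosses its coins. It says nothing about an input that reacts to earlier answers, since those answers carry information about the coins.

\paragraph{Adversarial robustness.}
We work in the model of Ben-Eliezer, Jayaram, Woodruff and Yogev~\cite{BJWY22}. A vector $\bx\in\mathbb{Z}^n$ starts at zero. In step $t\in[m]$, an adversary who has seen the outputs $Z_1,\ldots,Z_{t-1}$ picks a coordinate $a_t\in[n]$ and an integer $\Delta_t$. The vector becomes $\bx^{(t)}=\bx^{(t-1)}+\Delta_t\be_{a_t}$, and the algorithm outputs $Z_t$. We assume $m=\poly(n)$ and $|\Delta_t|\le\poly(n)$, and we fix a bound $M=\poly(n)$ on $\sum_t|\Delta_t|$.

\begin{definition}
An algorithm is an \emph{adversarially robust $(1+\eps)$-approximation} to $f$, with failure probability $\delta$, if against every adversary
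\[
\Pr\left[\,|Z_t-f(\bx^{(t)})|\le\eps f(\bx^{(t)})\text{ for all }t\in[m]\,\right]\ge1-\delta .
\]
\end{definition}
``With high probability'' means $\delta=n^{-c}$ for any fixed constant $c$. The algorithm may toss new coins at any time, and every random bit that it keeps counts towards its space. We write $\|\cdot\|$ for the Euclidean norm, so the second moment is $F_2(\bx)=\|\bx\|^2$.

\paragraph{Insertion-only streams.}
On a fixed stream, $F_2$ can be estimated in $O(\eps^{-2}\log n)$ bits~\cite{AMS99}. If all $\Delta_t$ are positive, robustness costs little more~\cite{BJWY22,HKMMS20,WZ21}. The reason is that $F_2$ only grows, so a rounded output changes rarely and reveals little.

\paragraph{Insertion-deletion streams.}
With deletions the answer may change sharply at every step, and no linear sketch of small dimension is robust~\cite{HW13,GLWYZ25}. Nevertheless, Gribelyuk, Lin, Woodruff, Yu and Zhou~\cite{GLWYZ26a} obtained polylogarithmic space by drawing new sketches as the stream goes on. Their algorithm is a recursion with an estimator, a corrector and a learner at every level. The monograph~\cite{WZ26} follows the same presentation.

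Two later papers prove stronger results within that framework. The first covers $F_p$ for all $p\in[0,2]$, using kernel regression~\cite{GLWYZ26b}. The second reaches $\eps^{-2}\polylog n$ bits for $F_2$~\cite{GLLMWYZ26}. It combines a new mechanism for adaptive data analysis with a binary recursion in which lower levels are rescaled.

\subsection{Our Contributions}
We give a simpler proof of the main theorem of~\cite{GLWYZ26a}.

\begin{restatable}{theorem}{thmltwo}\label{thm:ltwo}
For every $\eps\in(0,1)$ there is an adversarially robust algorithm for insertion-deletion streams of length $m=\poly(n)$ that uses $\poly(1/\eps,\log n)$ bits and, with high probability, outputs a $(1+\eps)$-approximation to $F_2$ at every step.
\end{restatable}

The proof is contained in Section~\ref{sec:ftwo}. We have not optimized the polynomial. Ours is $\tilde O(\eps^{-8}\log^{13}n)$, whereas the dependence on $\eps$ in~\cite{GLWYZ26a} is $\eps^{-6}$, or $\eps^{-4}$ with differential privacy, and in~\cite{GLLMWYZ26} it is $\eps^{-2}$.

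The other two theorems of~\cite{GLWYZ26a} follow with little extra work. A solution to the $L_2$ heavy hitters problem for $\bx\neq\mathbf 0$ is a list that contains every $j$ with $|x_j|\ge\eps\|\bx\|$ and no $j$ with $|x_j|\le\frac\eps2\|\bx\|$. For $\bx=\mathbf 0$ the list is empty.

\begin{restatable}{theorem}{thmhh}\label{thm:hh}
For every $\eps\in(0,1)$ there is an adversarially robust algorithm for insertion-deletion streams of length $m=\poly(n)$ that uses $\poly(1/\eps,\log n)$ bits and, with high probability, solves the $L_2$ heavy hitters problem at every step.
\end{restatable}

\begin{restatable}{theorem}{thmtri}\label{thm:tri}
Let $\calF\ge0$ satisfy $\calF(-\bv)=\calF(\bv)$ and $\calF(\bu+\bv)\le\beta(\calF(\bu)+\calF(\bv))$, and let its nonzero values on streams of length at most $m=\poly(n)$ lie in $[1/\poly(n),\poly(n)]$. Let $\kappa\ge\max\{2,\beta\}$ be a constant. Suppose that a non-adaptive turnstile algorithm approximates $\calF$ to within a factor $\kappa$, with failure probability $\delta$, in $S(n)\log(1/\delta)$ bits. Then for every constant $C>1$ there is an adversarially robust algorithm that uses $\tilde O(n^{1/C})\cdot S(n)$ bits and, with high probability, approximates $\calF$ to within a factor $\kappa^{O(C)}$ at every step.
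\end{restatable}

The hypothesis $\kappa>2\beta+1$ of~\cite{GLWYZ26a} implies ours, since $\beta\ge1/2$ unless $\calF$ vanishes identically.

\subsection{Technical Overview}

\subsubsection{\texorpdfstring{$F_2$}{F2} moment estimation}
Take vectors $\bs_0=\mathbf 0,\bs_1,\ldots,\bs_H=\bx$ and write $\by_i=\bs_i-\bs_{i-1}$. If each $\by_i$ is nearly orthogonal to $\bs_{i-1}$, then
\[
\|\bx\|^2\approx\|\by_1\|^2+\cdots+\|\by_H\|^2 .
\]
We add every update to all the $\bs_i$, which leaves the $\by_i$ unchanged. A binary counter clears $\bs_i$ every $2^i$ steps. Level $i$ has its own sketch, redrawn whenever $\bs_i$ is cleared, and it publishes a rounded estimate of $\|\by_i\|^2$, its \emph{score}.

To keep $\by_i$ nearly orthogonal to $\bs_{i-1}$, level $i$ tries multiplying $\bs_{i-1}$ by $1\pm\eta$, and accepts if the score falls. It also tries the factor $0$, which keeps all norms in range. After accepting, it clears the levels further down. If no factor helps, then $c=1$ nearly minimizes $\|\bs_i-c\,\bs_{i-1}\|^2$, and this is the orthogonality we wanted. A score has only $\poly(1/\eps,\log n)$ possible values, so it cannot fall many times in a row. It follows that all that a sketch reveals in its life fits in a short log, and a union bound over logs shows that the sketch stays accurate.

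\paragraph{Comparison with earlier proofs.}
The decomposition into nearly orthogonal pieces, the squared residual as a measure of progress, and the hierarchy of fresh sketches are due to~\cite{GLWYZ26a}. In their notation our $\by_i$ is $\bz-\bz'$ and our $\bs_{i-1}$ is $\bz'+\bq$. A binary hierarchy with multiplicative rescaling appears in~\cite{GLLMWYZ26}. There the lower levels survive a rescaling, while we discard them. The union bound is the computation paths method of~\cite{BJWY22}. Publishing a score only when it improves is the idea of the Ladder mechanism~\cite{BH15}, and the schedule is the logarithmic method of~\cite{BS80}.

The simplification comes from making the measure of progress itself the test. This removes three parts of the argument in~\cite{GLWYZ26a}.
\begin{enumerate}
\item \emph{The corrector.} No level ever reads another level's estimate. There is no recursive estimate to verify or override, and no tolerance that depends on the level.
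\item \emph{The convergence analysis.} In~\cite{GLWYZ26a}, the learner makes few updates provided that the sketches are accurate, and the sketches are accurate provided that it makes few updates. Our bound on the number of changes holds in every execution and uses no geometry. Geometry enters once, in a statement about two vectors.
\item \emph{Estimated step sizes and truncated iterates.} The three factors are fixed rational numbers, and the sketches are stored exactly.
\end{enumerate}

\subsubsection{Approximate triangle inequality}
For a constant-factor approximation, the factor $0$ is the only one needed. Every $\bs_i$ is then an ordinary suffix of the stream, so any non-adaptive algorithm can serve as the sketch. A counter in base $n^{1/C}$ keeps the number of levels constant.

\section{\texorpdfstring{$F_2$}{F2} Algorithm}\label{sec:ftwo}
We use the following standard form of the Johnson--Lindenstrauss lemma.

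\begin{theorem}[\cite{CW09,KN10}]\label{thm:jl}
For $\eta,\delta'\in(0,1/2)$ there are $k=O(\eta^{-2}\log(1/\delta'))$ and $r=O(\log(1/\delta'))$ with the following property. If the entries of a $k\times n$ matrix $\bA$ are $r$-wise independent and uniform in $\{\pm1/\sqrt k\}$, then every fixed $\bv\in\mathbb{R}^n$ satisfies
\begin{equation}\label{eq:jl}
\bigl|\,\|\bA\bv\|^2-\|\bv\|^2\bigr|\le\eta\|\bv\|^2
\end{equation}
with probability at least $1-\delta'$. Such a matrix can be generated from a seed of $O(r\log(nk))$ bits.
\end{theorem}

\paragraph{Algorithm description.}
Let $H=\lfloor\log_2m\rfloor+1$ and $\eta=1/\lceil320H/\eps\rceil$. We round to the grid
\[
G=\{g_0,\ldots,g_L\},\qquad g_j=(1+\eta^2)^j-1,
\]
where $L=O(\eta^{-2}\log n)$ is the least integer with $g_L\ge4(1+M^2)$. For $a\ge0$, let $\rd{a}$ be the largest point of $G$ that is at most $a$. Since $g_{j+1}-g_j=\eta^2(1+g_j)$,
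\begin{equation}\label{eq:grid}
0\le a-\rd{a}\le\eta^2\bigl(1+\rd{a}\bigr)\qquad\text{whenever }\rd{a}<g_L .
\end{equation}

The algorithm, given in Figure~\ref{fig:alg}, works with vectors $\bs_0,\ldots,\bs_H\in\mathbb{R}^n$ and matrices $\bA_1,\ldots,\bA_H$ from Theorem~\ref{thm:jl}. The parameter $\delta'$ is set in Lemma~\ref{lem:robust}. At any moment, the \emph{score} of level $i\in[H]$ is
\[
Y_i=\rd{\|\bA_i(\bs_i-\bs_{i-1})\|^2}.
\]
The operation $\Reset(j)$ sets $\bs_0,\ldots,\bs_j$ to zero and replaces $\bA_1,\ldots,\bA_j$ by new independent matrices. We say that it \emph{resets} each of $\bs_0,\ldots,\bs_j$. The operation $\Reset(-1)$ does nothing.

\begin{figure}[htb]
\begin{mdframed}
\textbf{Algorithm}: Start with $\Reset(H)$. In step $t$, on the update $(a_t,\Delta_t)$:
\begin{enumerate}
\item Add $\Delta_t\be_{a_t}$ to each of $\bs_0,\ldots,\bs_H$.
\item Call $\Reset(j)$, where $2^j$ is the largest power of two dividing $t$.
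\item For $i=H,H-1,\ldots,1$:\\
\hspace*{1.5em}while some $c\in\{0,\,1-\eta,\,1+\eta\}$ has $\rd{\|\bA_i(\bs_i-c\,\bs_{i-1})\|^2}<Y_i$:\\
\hspace*{3em}for the least such $c$, \emph{rescale} $\bs_{i-1}\gets c\,\bs_{i-1}$ and call $\Reset(i-2)$.
\item Output an integer nearest to $Y_1+\cdots+Y_H$.
\end{enumerate}
\end{mdframed}
\caption{Robust $F_2$ estimation by local search. A rescaling with $c=0$ does not count as a reset.}
\label{fig:alg}
\end{figure}

The vectors are not stored. Level $i$ keeps only the seed of $\bA_i$ and the sketches $\bA_i\bs_i$ and $\bA_i\bs_{i-1}$. These suffice, because all operations on the vectors are linear and $\bA_i$ is replaced only when $\bs_i$ and $\bs_{i-1}$ both become zero. At the end of step $t$ we have $\bs_0=\mathbf 0$. We also have $\bs_H=\bx^{(t)}$, because $2^H>m$.

\paragraph{Algorithm analysis.}
An \emph{epoch} of $\bs_j$ runs from one reset of $\bs_j$ up to the next, or to the end of the stream. Thus each matrix of level $i$ lives for one epoch of $\bs_i$. Resetting or rescaling $\bs_i$ always resets $\bs_{i-1}$, and line~1 does not change $\bs_i-\bs_{i-1}$. Hence
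\begin{equation}\label{eq:frozen}
Y_i\text{ changes only when $\bs_{i-1}$ is reset or rescaled.}
\end{equation}

\begin{lemma}[Few changes]\label{lem:count}
In every execution, each vector is rescaled at most $L$ times in each of its epochs. During one epoch of $\bs_i$, the vector $\bs_{i-1}$ is reset or rescaled at most $K=(L+1)(L+2)$ times.
\end{lemma}
\begin{proof}
Within an epoch of $\bs_{i-1}$, the score $Y_i$ changes only at rescalings of $\bs_{i-1}$, by~\eqref{eq:frozen}. Each of these lowers it, and it has $L+1$ possible values. The vector $\bs_H$ is never rescaled. This proves the first claim.

During an epoch of $\bs_i$, the vector $\bs_{i-1}$ is reset at the start, at each of the at most $L$ rescalings of $\bs_i$, and in line~2 when $t$ is an odd multiple of $2^{i-1}$. The last case occurs at most once, since between two odd multiples of $2^{i-1}$ lies a multiple of $2^i$, which ends the epoch. So there are at most $L+2$ epochs of $\bs_{i-1}$, each with one reset and at most $L$ rescalings.
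\end{proof}

\begin{lemma}[Robustness]\label{lem:robust}
Let $\delta'=\delta/\bigl(6m^2H^2L\,(17mL)^K\bigr)$. Against any adversary, with probability at least $1-\delta$, the following holds at the end of every step: for each $i\in[H]$, the matrix $\bA_i$ satisfies~\eqref{eq:jl} for $\bv=\bs_i$ and for $\bv=\bs_{i-1}$.
\end{lemma}
\begin{proof}
Each while loop makes at most $L$ rescalings, so there are at most $1+m(1+HL)\le3mHL$ calls to $\Reset$. For the analysis, draw $3mHL$ independent matrices for each level in advance, to be used in order. Consider one of them, $\bA$, at level $i$. Condition on all the other matrices and on the adversary's coins. The execution is now a function of $\bA$.

The \emph{log} of $\bA$ has one entry for each reset or rescaling of $\bs_{i-1}$ during the life of $\bA$, starting with the reset that installs $\bA$. The entry gives the step number, the operation (a reset or one of the three factors), and the resulting score $Y_i$. There are $4(m+1)(L+1)<17mL$ possible entries, so by Lemma~\ref{lem:count} there are at most $(17mL)^K$ possible logs.

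Given the log, we can replay the execution on explicit vectors without knowing $\bA$. Indeed, $\bA$ is consulted in only two places. One is the while loop of level $i$, whose rescalings are listed in the log. The other is the term $Y_i$ of the output, which by~\eqref{eq:frozen} is the score logged most recently. The outputs in turn determine the adversary's updates.

Therefore, as $\bA$ ranges over all its values, the vectors $\bs_i$ and $\bs_{i-1}$ at the ends of steps range over a set $V$ of size at most $2m(17mL)^K$. This set depends only on the randomness that we conditioned on. By Theorem~\ref{thm:jl}, $\bA$ violates~\eqref{eq:jl} for some $\bv\in V$ with probability at most $|V|\delta'$. A union bound over the $3mH^2L$ matrices finishes the proof.
\end{proof}

The last lemma describes the situation in which a while loop stops.

\begin{lemma}[Local optima]\label{lem:local}
Let $\bu,\bw\in\mathbb{R}^k$, and put $U=1+\|\bu\|^2$ and $Y=\rd{\|\bu-\bw\|^2}$. Suppose that $U\le g_L$ and that $Y\le\|\bu-c\bw\|^2$ for each $c\in\{0,1-\eta,1+\eta\}$. Then
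\[
\|\bw\|^2\le5U\qquad\text{and}\qquad\bigl|Y+\|\bw\|^2-\|\bu\|^2\bigr|\le7\eta U .
\]
\end{lemma}
\begin{proof}
Let $\by=\bu-\bw$. The case $c=0$ gives $Y\le\|\bu\|^2<g_L$. So~\eqref{eq:grid} gives $0\le\|\by\|^2-Y\le\eta^2U$, and hence $\|\bw\|^2\le2\|\bu\|^2+2\|\by\|^2\le5U$. The cases $c=1\pm\eta$ give
\[
\|\by\|^2-\eta^2U\le Y\le\|\by\mp\eta\bw\|^2\le\|\by\|^2\mp2\eta\langle\by,\bw\rangle+5\eta^2U,
\]
so $2|\langle\by,\bw\rangle|\le6\eta U$. Finally, $Y+\|\bw\|^2-\|\bu\|^2=(Y-\|\by\|^2)-2\langle\by,\bw\rangle$.
\end{proof}

\thmltwo*
\begin{proof}
Assume the event of Lemma~\ref{lem:robust}, and consider the end of any step. Write $\bx=\bs_H$ and $W_i=1+\|\bs_i\|^2$. We show for $i=H,\ldots,1$ that $W_i\le2W_H$ and
\begin{equation}\label{eq:level}
\bigl|Y_i+\|\bs_{i-1}\|^2-\|\bs_i\|^2\bigr|\le40\eta W_i .
\end{equation}
Suppose that~\eqref{eq:level} holds at all levels $j>i$. Scores are nonnegative, so $W_{j-1}\le(1+40\eta)W_j$ at those levels. Thus $W_i\le e^{40\eta H}W_H\le2W_H$.

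Let $\bu=\bA_i\bs_i$ and $\bw=\bA_i\bs_{i-1}$. By~\eqref{eq:jl}, $U=1+\|\bu\|^2\le2W_i\le4(1+M^2)\le g_L$. The while loop of level $i$ has stopped, and the loops of lower levels do not alter $\bs_i$, $\bs_{i-1}$ or $\bA_i$. So Lemma~\ref{lem:local} applies with $Y=Y_i$. By~\eqref{eq:jl} again, replacing $\|\bu\|^2$ and $\|\bw\|^2$ by $\|\bs_i\|^2$ and $\|\bs_{i-1}\|^2$ costs at most $2\eta(\|\bu\|^2+\|\bw\|^2)\le12\eta U$. The total error is at most $19\eta U\le40\eta W_i$, which proves~\eqref{eq:level}.

Summing~\eqref{eq:level} over $i$ and using $\bs_0=\mathbf 0$, we get
\[
\Bigl|\sum_{i=1}^HY_i-\|\bx\|^2\Bigr|\le80\eta H\,W_H\le\frac\eps4\bigl(1+\|\bx\|^2\bigr).
\]
Since $\|\bx\|^2$ is an integer, rounding the sum to a nearest integer at most doubles this error. If $\bx\ne\mathbf 0$, the error of the output is therefore at most $\eps\|\bx\|^2$. If $\bx=\mathbf 0$, it is less than $1$, so the output is $0$.

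\paragraph{Space complexity.}
By Lemma~\ref{lem:count}, each $\bs_j$ has been rescaled at most $L$ times since its last reset, and each factor is an integer multiple of $\eta$ in $[0,2]$. As $1/\eta$ is an integer, the entries of $\sqrt k\,\bA_i\bs_i$ and $\sqrt k\,\bA_i\bs_{i-1}$ are integer multiples of $\eta^L$, of absolute value at most $2^LM$. We store them exactly, in $O(L\log(1/\eta))$ bits each, and compute scores in exact rational arithmetic.

There are $2Hk$ such entries, $H$ seeds, and the counter $t$. Here $k=O(\eta^{-2}\log(1/\delta'))$ and $\log(1/\delta')=O(L^2\log(mL)+\log(1/\delta))$. For $\delta=1/\poly(n)$ the total is $\tilde O(H\eta^{-2}L^3\log n)=\tilde O(\eps^{-8}\log^{13}n)$ bits, where $\tilde O$ hides factors polylogarithmic in $1/\eta$.
\end{proof}

\section{\texorpdfstring{$L_2$}{L2} Heavy-Hitters}
We use the reduction of~\cite{GLWYZ26a}, which probes each coordinate with temporary updates.

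\thmhh*
\begin{proof}
Run the algorithm of Theorem~\ref{thm:ltwo} with accuracy $\gamma=\eps/20$. Let $Z$ be its output after a genuine update. If $Z=0$, report nothing. Otherwise let $b=\min\{\lceil\sqrt Z\rceil,3M\}$. For each $j\in[n]$, feed it the updates $(j,b)$, $(j,-2b)$, $(j,b)$, and let $Z^+$ and $Z^-$ be the outputs after the first two. Report $j$ if $\hat x_j=(Z^+-Z^-)/(4b)$ satisfies $|\hat x_j|\ge\frac34\eps\sqrt Z$.

The enlarged stream is an adaptive stream of polynomial length with polynomially bounded updates. So with high probability all outputs are accurate. Then $Z=0$ exactly when $\bx=\mathbf 0$. Otherwise $\|\bx\|\ge1$ and $\sqrt Z/\|\bx\|\in[0.95,1.05]$, so $b/\|\bx\|\in[0.95,2.05]$. From $\|\bx+b\be_j\|^2-\|\bx-b\be_j\|^2=4bx_j$ we obtain
\[
|\hat x_j-x_j|\le\frac{2\gamma(\|\bx\|^2+b^2)}{4b}\le2\gamma\|\bx\|=0.1\,\eps\|\bx\| .
\]
The threshold lies between $0.7\eps\|\bx\|$ and $0.8\eps\|\bx\|$, so the reported list is correct.
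\end{proof}

\section{Approximate Triangle Inequality}
Choose $P=\poly(n)$ so that the nonzero values of $\calF$ lie in $[1/P,P]$. Round every estimate of the non-adaptive algorithm down to the set consisting of $0$ and the powers of two in $[1/(2\kappa P),\kappa P]$. This set has $L+1=O(\log n)$ elements, and a correct estimate stays within a factor $2\kappa\le\kappa^2$ of the truth.

Let $B=\lceil n^{1/C}\rceil$, and let $H=O(C)$ be the least integer with $B^H>m$. Level $i\in[H]$ runs a copy of the non-adaptive algorithm and holds a value $Y_i$. To \emph{restart} a level is to give it a new independent copy and set $Y_i$ to that copy's estimate for the empty stream. To \emph{refresh} level $i$ is to set $Y_i$ to its current estimate and restart all lower levels. Initially all levels are restarted. In step $t$:
\begin{enumerate}
\item Feed the update to every level.
\item Refresh level $j+1$, where $B^j$ is the largest power of $B$ dividing $t$.
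\item For $i=H,\ldots,1$, refresh level $i$ if its current estimate is less than $Y_i$.
\item Output $Y_1+\cdots+Y_H$.
\end{enumerate}

\thmtri*
\begin{proof}
During the life of one copy, its level is refreshed fewer than $B$ times in line~2. After the restart and after each of these refreshes come at most $L$ refreshes in line~3, since each lowers $Y_i$. So the log of the times and values of the assignments to $Y_i$ has at most $B(L+1)$ entries, and there are $2^{O(B\log^2n)}$ possible logs.

Condition on the coins of the adversary and of all other copies. As in Lemma~\ref{lem:robust}, the log then determines the execution, and in particular the input of this copy. Take a union bound over logs, prefixes of that input, and the $O(mH^2)$ copies. It shows that a failure probability of $2^{-\Theta(B\log^2n)}$ per copy makes all estimates correct with high probability. The space is $O(HB\log^2n)\cdot S(n)$.

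Now consider the end of a step. Let $\bs_i$ be the sum of the updates since level $i$ was last restarted, and let $\by_i$ be the value that $\bs_i$ had when $Y_i$ was last set. Then $\bs_H=\bx$ and $\bs_1=\by_1$. For $i\ge2$ we have $\bs_i=\by_i+\bs_{i-1}$, because level $i-1$ is restarted exactly when $Y_i$ is set. Correctness of the estimates and line~3 give
\[
\kappa^{-2}\calF(\by_i)\le Y_i\le\kappa^2\calF(\bs_i).
\]
Hence $\calF(\bs_{i-1})\le\kappa(\calF(\bs_i)+\calF(\by_i))\le\kappa^6\calF(\bs_i)$, and so $\sum_iY_i\le H\kappa^{6H}\calF(\bx)$. In the other direction, iterating $\calF(\bs_i)\le\kappa(\calF(\by_i)+\calF(\bs_{i-1}))$ gives $\calF(\bx)\le\kappa^H\sum_i\calF(\by_i)\le\kappa^{H+2}\sum_iY_i$. Both factors are $\kappa^{O(C)}$.
\end{proof}

\begin{thebibliography}{GLW$^+$26b}

\bibitem[AMS99]{AMS99}
N.~Alon, Y.~Matias, and M.~Szegedy.
The space complexity of approximating the frequency moments.
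\emph{J. Comput. Syst. Sci.}, 58(1), 1999.

\bibitem[BH15]{BH15}
A.~Blum and M.~Hardt.
The Ladder: A reliable leaderboard for machine learning competitions.
In \emph{ICML}, 2015.

\bibitem[BJWY22]{BJWY22}
O.~Ben-Eliezer, R.~Jayaram, D.~P. Woodruff, and E.~Yogev.
A framework for adversarially robust streaming algorithms.
\emph{J. ACM}, 69(2), 2022.

\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{J. Algorithms}, 1(4), 1980.

\bibitem[CW09]{CW09}
K.~L. Clarkson and D.~P. Woodruff.
Numerical linear algebra in the streaming model.
In \emph{STOC}, 2009.

\bibitem[GLL$^+$26]{GLLMWYZ26}
E.~Gribelyuk, H.~Lin, X.~Lyu, M.~Majid, D.~P. Woodruff, H.~Yu, and S.~Zhou.
Adaptive data analysis and adversarial robustness on insertion-deletion streams.
arXiv:2611.08699, 2026.

\bibitem[GLW$^+$25]{GLWYZ25}
E.~Gribelyuk, H.~Lin, D.~P. Woodruff, H.~Yu, and S.~Zhou.
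Lifting linear sketches: Optimal lower bounds and adversarial robustness.
In \emph{STOC}, 2025.

\bibitem[GLW$^+$26a]{GLWYZ26a}
E.~Gribelyuk, H.~Lin, D.~P. Woodruff, H.~Yu, and S.~Zhou.
Adversarial robustness on insertion-deletion streams.
In \emph{STOC}, 2026. arXiv:2602.20854.

\bibitem[GLW$^+$26b]{GLWYZ26b}
E.~Gribelyuk, H.~Lin, D.~P. Woodruff, H.~Yu, and S.~Zhou.
Adversarial robustness for small frequency moments and a weak equivalence theorem for turnstile streams.
arXiv:2607.06312, 2026.

\bibitem[HKM$^+$20]{HKMMS20}
A.~Hassidim, H.~Kaplan, Y.~Mansour, Y.~Matias, and U.~Stemmer.
Adversarially robust streaming algorithms via differential privacy.
In \emph{NeurIPS}, 2020.

\bibitem[HW13]{HW13}
M.~Hardt and D.~P. Woodruff.
How robust are linear sketches to adaptive inputs?
In \emph{STOC}, 2013.

\bibitem[KN10]{KN10}
D.~M. Kane and J.~Nelson.
A derandomized sparse Johnson--Lindenstrauss transform.
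arXiv:1006.3585, 2010.

\bibitem[WZ21]{WZ21}
D.~P. Woodruff and S.~Zhou.
Tight bounds for adversarially robust streams and sliding windows via difference estimators.
In \emph{FOCS}, 2021.

\bibitem[WZ26]{WZ26}
D.~P. Woodruff and S.~Zhou.
The adversarial robustness of sketching and streaming algorithms.
arXiv:2607.14432, 2026.

\end{thebibliography}
\end{document}
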